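\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\C{{\mathbf C}}
\newcommand\R{{\mathbf R}}
\newcommand\Hy{{\mathbf H}^3}
\newcommand\HH{{\mathcal H}}
\newcommand\DD{{\mathcal D}}
\newcommand\LL{{\mathcal L}}
\newcommand\Ga{{\boldsymbol\Gamma}}
\newcommand\Srel{S_{rel}}
\newcommand\norm[1]{\Vert#1\Vert}
\newcommand\pair[1]{\langle#1\rangle}
\renewcommand\Re{\operatorname{Re}}
\newcommand\inte{\operatorname{int}}

\begin{document}

\title[Sharp quasi-rigidity]{Sharp Quasi-rigidity of Geometrically Finite Hyperbolic $3$-Manifolds from Scattering Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_1$ and $\Gamma_2$ be torsion-free geometrically finite Kleinian groups of infinite covolume, conjugated by an orientation-preserving diffeomorphism $\psi$ of their regular sets. Fix $s=1+i\sigma$, $\sigma\ne0$. We show that if the normalized relative scattering operator has norm, or only essential norm, at most $\epsilon<2$, then the groups are $K$-quasi-conformally conjugate with $K=\exp(\frac2{|\sigma|}\arcsin\frac\epsilon2)$. Both this dilatation and the range of $\epsilon$ are optimal. Below a threshold of optimal order in $\sigma$, even a measurable map of the conformal boundaries is forced to be quasi-conformal. Conversely, for every $K$-quasi-conformal deformation of a convex co-compact group the norm is $O(\log K)$. This proves a conjecture of Borthwick, McRae and Taylor.
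\end{abstract}

\maketitle

\section{Statement of Results}

The deformations of a geometrically finite Kleinian group are governed by its conformal boundary, which is also where its scattering operator acts. In this note we determine exactly how much quasi-conformal distortion a given change in the scattering operator allows.

All groups $\Gamma$ are torsion-free and geometrically finite, with non-empty regular set $\Omega(\Gamma)$. We write $B=\Omega(\Gamma)/\Gamma$, and $X$ for the closed surface obtained by filling in the punctures of $B$. Fix $s=1+i\sigma$ with $\sigma\in\R\setminus\{0\}$. We normalize the scattering operator $S=S(s)$ on $B$ to have principal symbol $|\xi|^{2i\sigma}$ (see Section 3). The norms in \cite{BMT} are $\pi/|\sigma|$ times ours.

Given two groups, call $\psi:B_1\to B_2$ \emph{non-singular} if it is a measurable bijection, modulo null sets, which preserves null sets in both directions. This is all that is needed to define the relative scattering operator
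$$\Srel=S_1-\psi^*S_2 .$$
Its essential norm (the distance to the compact operators) and its operator norm satisfy $\norm{\Srel}_e\le\norm{\Srel}\le2$. Call $\psi$ \emph{weakly differentiable} if $\phi\circ\psi\in W^{1,1}_{loc}(B_1)$ for all $\phi\in C_c^\infty(B_2)$.

The earlier results concern convex co-compact groups conjugated by a $C^\infty$ diffeomorphism of their regular sets. Perry \cite{Per95} proved that the groups are M\"obius conjugate when $\Srel$ is trace-class. Borthwick, McRae and Taylor \cite{BMT} proved that when $\norm{\Srel}<\epsilon$ is small they are quasi-conformally conjugate, with dilatation $1+C\epsilon+O(\epsilon^2)$ for an unspecified $C$. They left open the case of cusps. Later, Joshi and S\'a Barreto \cite{JS} recovered the asymptotics of more general metrics from the symbol of $S$. We know of no later improvement of the estimate in \cite{BMT}. We prove:

\medskip
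\noindent{\bf Main Theorem:} {\em There is an absolute constant $c_0>0$ with the following property. Let $\Gamma_1,\Gamma_2$ be geometrically finite, and let $\psi:B_1\to B_2$ be non-singular with $\norm{\Srel}_e\le\epsilon$. Suppose that either
\begin{enumerate}
\item[(a)] $\epsilon<2$ and $\psi$ is weakly differentiable, or
\item[(b)] $\epsilon<c_0\min(1,|\sigma|)$.
\end{enumerate}
Then $\psi$ agrees almost everywhere with a homeomorphism $X_1\to X_2$ which, up to the orientation of each component, is $K(\epsilon)$-quasi-conformal, where
$$K(\epsilon)=\exp\Bigl(\frac2{|\sigma|}\arcsin\frac\epsilon2\Bigr).$$
If $\psi$ is induced by an orientation-preserving homeomorphism $\Omega(\Gamma_1)\to\Omega(\Gamma_2)$ conjugating $\Gamma_1$ to $\Gamma_2$, then $\Gamma_2$ is a $K(\epsilon)$-quasi-conformal deformation of $\Gamma_1$.}
\medskip

Taking $\epsilon=0$ extends Perry's theorem to compact $\Srel$, to groups with cusps, and to all non-singular conjugating homeomorphisms.

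For smooth $\psi$ and compact $B_i$, the value $K(\epsilon)$ can be obtained from the principal symbol computed in \cite{BMT} and the classical formula for the essential norm of a pseudodifferential operator. In general there is no symbol calculus to appeal to, and in case (b) even the continuity of $\psi$ has to come from the norm bound. Our second result shows that nothing better is true, even for the operator norm.

\begin{theorem}\label{sharp}
Let $0<\epsilon<2$.
\begin{enumerate}
\item There are cyclic convex co-compact groups $\Gamma_1,\Gamma_2$ and a smooth conjugacy $\psi$ with $\norm{\Srel}=\epsilon$, such that $\Gamma_2$ is not a $K$-quasi-conformal deformation of $\Gamma_1$ for any $K<K(\epsilon)$. No bound on the dilatation follows from $\norm{\Srel}\le2$.
\item For every convex co-compact $\Gamma_1=\Gamma_2$ there are diffeomorphisms of $B_1$, isotopic to the identity, with maximal dilatation $K(\epsilon)$ and with $\norm{\Srel}$ arbitrarily close to $\epsilon$.
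\item For every convex co-compact $\Gamma_1=\Gamma_2$ and every $\eta>0$ there is a non-singular $\psi$, not equal almost everywhere to a continuous map, with $\norm{\Srel}<\sqrt3\min(1,\pi|\sigma|)+\eta$.
\end{enumerate}
\end{theorem}

By (3), differentiability cannot be dropped from (a) for any $\sigma$, and the threshold in (b) is optimal up to the value of $c_0$.

It is stated in \cite{BMT} that $\norm{\Srel}\to0$ as $K\to1$ when the exponent of convergence of $\Gamma_1$ is less than $1$, and it is conjectured there that this restriction is unnecessary. Borthwick \cite{Bor} proved continuity of $S$ in the much stronger $C^\infty$ topology on metrics, and announced a result for quasi-conformal deformations with a weak topology on operators. We prove the conjecture with a linear rate.

\begin{theorem}\label{converse}
Let $\Gamma_1$ be convex co-compact. There is $C=C(\Gamma_1,s)$ such that every $K$-quasi-conformal deformation $\psi$ of $\Gamma_1$, smooth or not, satisfies $\norm{\Srel}\le C\log K$.
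\end{theorem}

Thus a deformation of $\Gamma_1$ with maximal dilatation $K\le e^{\pi/|\sigma|}$ satisfies
$$2\sin\bigl(\tfrac12|\sigma|\log K\bigr)\le\norm{\Srel}\le C\log K .$$

Sections 2 and 3 collect the background on Kleinian groups and scattering theory. The Main Theorem is proved in Section 4, Theorem \ref{sharp} in Section 5, and Theorem \ref{converse} in Section 6, which ends with some remarks.

\section{Kleinian Group Preliminaries}

Let $\Gamma$ be geometrically finite. Then $B$ is a finite union of Riemann surfaces of finite type, and the limit set $L_\Gamma$ has area zero \cite{Ahl}. The group is convex co-compact when $(\Hy\cup\Omega(\Gamma))/\Gamma$ is compact, and in that case $X=B$. By a \emph{chart} we mean a Euclidean disk, in some M\"obius coordinate, whose closure lies in $\Omega(\Gamma)$ and embeds in $B$.

\begin{theorem}[Marden \cite{Mar}, Tukia \cite{Tuk}]\label{marden}
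A quasi-conformal homeomorphism $\Omega(\Gamma_1)\to\Omega(\Gamma_2)$ which conjugates two geometrically finite groups extends to a quasi-conformal conjugacy of $\hat\C$.
\end{theorem}

Let $\psi^\mu$ be the quasi-conformal map of $\hat\C$ with Beltrami coefficient $\mu$ which fixes $0,1,\infty$. We need two standard facts about its dependence on $\mu$.

\begin{theorem}[Ahlfors--Bers \cite{AB}; see also \cite{AIM}]\label{ab}
\leavevmode
\begin{enumerate}
\item If $\mu_k\to\mu$ almost everywhere and $\sup_k\norm{\mu_k}_\infty<1$, then $\psi^{\mu_k}\to\psi^\mu$ locally uniformly and in $W^{1,2}_{loc}(\C)$.
\item If $Q\subset\C$ is compact and $\kappa=\norm\mu_\infty\le\frac12$, then
$$\sup_Q|\psi^\mu-\mathrm{id}|+\norm{D\psi^\mu-I}_{L^2(Q)}\le C_Q\kappa .$$
\end{enumerate}
\end{theorem}

Let $J$ be the Jacobian of $\psi^\mu$. We have $|J^{1/2}-1|\le C|D\psi^\mu-I|$, and $|w^s-1|\le|s||w-1|$ for $w>0$. Hence
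\begin{equation}\label{jac}
\norm{J^{s/2}-1}_{L^2(Q)}\le C_{Q,s}\,\kappa .
\end{equation}
Also, if $\gamma$ and $\psi^\mu\gamma(\psi^\mu)^{-1}$ are both M\"obius and $\kappa$ is small, they lie within $C_\gamma\kappa$ of each other. To see this, apply (2) to three points and their images under $\gamma$.

\section{The Scattering Operator}

A form of weight $a$ is a function on $\Omega(\Gamma)$ with $f(\gamma x)|\gamma'(x)|^a=f(x)$ for $\gamma\in\Gamma$. The measurable forms of weight $1\pm i\sigma$ which are square integrable over a fundamental domain $\DD$ make up a Hilbert space $\HH_{\pm\sigma}(\Gamma)$. A non-singular $\psi$ has a Radon--Nikodym derivative $J$ in charts. For $\Re a=1$ the operator
$$U_af=U_a^\psi f=J^{a/2}\,(f\circ\psi)$$
is unitary, and we set $\psi^*T=U_sTU_{2-s}^{-1}$.

Write $\Ga$ for Euler's function. The unitary Fourier multiplier $S_0$ on $L^2(\C)$ with symbol $|\xi|^{2i\sigma}$ has, off the diagonal, the kernel
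$$c_s|x-y|^{-2s},\qquad c_s=\frac{4^{s-1}\Ga(s)}{\pi\Ga(1-s)},\qquad|c_s|=\frac{|\sigma|}\pi .$$
It satisfies $g^*S_0=S_0$ for every M\"obius map $g$. The scattering operator of $\Gamma$ is defined by continuing the kernel
$$S(x,y)=c_s\sum_{\gamma\in\Gamma}\frac{|\gamma'(x)|^s}{|\gamma x-y|^{2s}}$$
meromorphically from $\Re s>2$. For the next theorem see \cite{MM,Per89} in the convex co-compact case, and \cite{FHP,BO,GM} when there are cusps.

\begin{theorem}\label{scat}
For $s=1+i\sigma\ne1$, the continuation defines an operator $S:\HH_{-\sigma}(\Gamma)\to\HH_\sigma(\Gamma)$ with $\norm S\le1$. Its kernel is smooth off the diagonal, and on the closure of a chart it differs from that of $S_0$ by a smooth function.
\end{theorem}

The norm bound expresses the unitarity of the full scattering matrix. That matrix is $S$ itself unless there are cusps of rank two, each of which adds one channel. We write $1_E$ for multiplication by the characteristic function of $E$.

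\begin{lemma}\label{local}
If $V$ is a chart and $L\subset V$ is compact, then $S1_L-1_VS_01_L$ is compact.
\end{lemma}

\begin{proof}
Let $f_k$ be unit vectors supported in $L$ which tend weakly to $0$. Then $1_V(S-S_0)f_k\to0$ by Theorem \ref{scat}. Also $\norm{1_VS_0f_k}\to1$, since $1_{\C\setminus V}S_01_L$ is Hilbert--Schmidt. As $\norm S\le1$, it follows that $1_{B\setminus V}Sf_k\to0$.
\end{proof}

The rest of this section is used only in Section 6. Suppose $\Gamma$ is convex co-compact and $\infty\in L_\Gamma$. Write $z=(x,t)\in\C\times[0,\infty)$ for points of $Y=\Hy\cup\Omega(\Gamma)$. Call $u$ \emph{outgoing} on an open subset of $Y$ if $\Delta u=s(2-s)u$ and $t^{-s}u$ is smooth up to $t=0$. The Eisenstein series is the continuation of
$$E(z,y)=\sum_{\gamma\in\Gamma}P(\gamma z,y),\qquad P(z,y)=\Bigl(\frac t{t^2+|x-y|^2}\Bigr)^s .$$

\begin{theorem}[\cite{MM,Per89,GZ}; for (2) see also {\cite[\S4]{Bor}}]\label{eis}
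Let $s=1+i\sigma\ne1$.
\begin{enumerate}
\item $E$ is regular at $s$ and $\Gamma$-invariant in $z$. Let $L\subset Y$ and $Q\subset\Omega(\Gamma)$ be compact, and let $F\subset\Gamma$ be a finite set containing every $\gamma$ with $\gamma L\cap Q\ne\emptyset$. Then
$$N(z,y)=E(z,y)-\sum_{\gamma\in F}P(\gamma z,y)$$
is outgoing in $z$, and $t^{-s}N$ is smooth near $L\times Q$. Its value at $t=0$ is
$$r(x,y)=c_s^{-1}S(x,y)-\sum_{\gamma\in F}|\gamma'(x)|^s|\gamma x-y|^{-2s}.$$
\item A $\Gamma$-invariant function which is outgoing on all of $Y$ is zero.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Theorem}

We first bound the dilatation at almost every point. As in \cite{BMT}, we test $\Srel$ on states which concentrate at a point. Here we use all profiles of such states, and this loses nothing in the limit.

\begin{lemma}\label{point}
In case (a), $|\det D\psi|=J$ and $|D\psi|^2\le K(\epsilon)J$ almost everywhere.
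\end{lemma}

\begin{proof}
Sobolev functions are approximately differentiable almost everywhere, so the same holds for $\psi$. Up to a null set, $B_1$ is then a countable union of sets on which $\psi$ is Lipschitz and injective \cite[3.1.8]{Fed}. The area formula gives $|\det D\psi|=J$.

Work in charts centered at $x_0$ and $\psi(x_0)$. For almost every $x_0$ there is an invertible matrix $A=D\psi(x_0)$ such that, as $r\to0$,
\begin{equation}\label{blow}
r^{-1}\psi(ry)\to Ay,\qquad J(ry)\to|\det A|\qquad\text{locally in measure.}
\end{equation}
For $f\in C_c^\infty(\C)$ put $f_r(y)=r^{-1}f(y/r)$. We claim that for $\Re a=1$,
\begin{equation}\label{states}
\norm{U_af_r-(U_a^Af)_r}\to0 .
\end{equation}
Both terms have norm $\norm f$. After rescaling by $r$, the first term is bounded in $L^2$ and converges in measure to $U^A_af$ on the support of $U_a^Af$, by \eqref{blow}. It therefore converges weakly there. So the inner product of the two terms tends to $\norm f^2$, which proves \eqref{states}.

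Let $f,g\in C_c^\infty(\C)$. We have $S_0f_r=r^{-2i\sigma}(S_0f)_r$, and smooth kernels contribute $o(1)$ on these states. Thus Theorem \ref{scat} and \eqref{states} give
\begin{align*}
r^{2i\sigma}\pair{\Srel U_{2-s}f_r,U_sg_r}
&=r^{2i\sigma}\bigl(\pair{S_1U_{2-s}f_r,U_sg_r}-\pair{S_2f_r,g_r}\bigr)\\
&\to\pair{\bigl((U_s^A)^{-1}S_0U^A_{2-s}-S_0\bigr)f,g}.
\end{align*}
Since $U_{2-s}f_r\to0$ weakly, the limit has modulus at most $\epsilon\norm f\norm g$. The operator $(U_s^A)^{-1}S_0U^A_{2-s}$ is the multiplier with symbol $(|A^t\xi|^2/|\det A|)^{i\sigma}$. Hence
$$\Bigl|\bigl(|A^t\xi|^2/|\det A|\bigr)^{i\sigma}-1\Bigr|\le\epsilon\qquad\text{for }|\xi|=1 .$$
The ratio $|A^t\xi|^2/|\det A|$ takes every value in $[1/K,K]$, where $K=|A|^2/|\det A|$. So $2|\sin(\theta/2)|\le\epsilon$ for all $0\le\theta\le|\sigma|\log K$. As $\epsilon<2$, this gives $|\sigma|\log K\le2\arcsin(\epsilon/2)$.
\end{proof}

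Next we reduce (b) to (a). The operator $S_0$ couples any two large subsets of a small disk by a definite amount. Hence so does $\psi^*S_2$, and this prevents $\psi$ from moving the two subsets far apart.

\begin{lemma}\label{auto}
There is an absolute $c_0\in(0,1)$ such that every non-singular $\psi$ with $\norm{\Srel}_e<\epsilon_0:=c_0\min(1,|\sigma|)$ is weakly differentiable.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ denote absolute constants. By a partition of unity it suffices to treat a real $1$-Lipschitz $\phi$ whose support $L$ is compact in a chart $V$ of $B_2$. Fix a chart $W$ of $B_1$, and put
$$b=\phi\circ\psi,\qquad w=J^{1/2}1_{W\cap\psi^{-1}V},\qquad S'=\psi^*(1_VS_01_L).$$
Note that $\int w^2\le|V|$.

By Theorem \ref{scat} and Lemma \ref{local}, the operator $Z=1_W(S_0-S')1_{W\cap\psi^{-1}L}$ has essential norm less than $\epsilon_0$. For a compact operator $R$ we have $\norm{R1_D}\to0$ as $|D|\to0$. So there is $r_0>0$ such that $\norm{Z1_D}\le\epsilon_0$ for every disk $D\subset W$ of radius $r\le r_0$.

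Given such a disk, choose $t_1\le t_2$ so that, within $D$,
$$|\{b<t_1\}|\le\frac{|D|}{20}\le|\{b\le t_1\}|,\qquad|\{b>t_2\}|\le\frac{|D|}{20}\le|\{b\ge t_2\}| .$$
Put $I_D=[t_1,t_2]$ and $\theta=t_2-t_1$. We claim that
\begin{equation}\label{osc}
\theta\le\frac Cr\int_Dw .
\end{equation}

Assume $\theta>0$. On one of the two sets $D\cap\{b\le t_1\}$ and $D\cap\{b\ge t_2\}$ the function $b$ does not vanish, so that set lies in $\psi^{-1}L$. Choose a disk $D_1$ of radius $r/10$, centered in $D$, which meets it in a set $E$ with $|E|\ge cr^2$. Let $F$ be the part of the other set outside the concentric disk $2D_1$. Then $|F|\ge(\frac1{20}-\frac1{25})|D|$. Put
$$T=1_FS_01_E,\qquad T'=1_FS'1_E ,$$
so that $\norm{T-T'}\le\epsilon_0$. On $F\times E$ the kernel of $T$ has modulus comparable to $|\sigma|r^{-2}$. The sets $\psi E$ and $V\cap\psi F$ are at distance at least $\theta$, so the kernel of $T'$ has modulus at most $|\sigma|w(x)w(y)\theta^{-2}$. Therefore
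\begin{equation}\label{hs}
\operatorname{tr}T^*T\ge c\sigma^2,\qquad|\operatorname{tr}T^*T'|\le\frac{C\sigma^2}{r^2\theta^2}\Bigl(\int_Dw\Bigr)^2 .
\end{equation}

We also need the trace norm of $T$. Scale so that $r=1$ and put $n=1+|\sigma|$. Take a smooth cutoff $\chi$, with absolute bounds on its derivatives, which equals $1$ on $D\setminus2D_1$ and is supported in $2D\setminus\frac32D_1$. Then $T$ is a compression of the operator with kernel
$$k(x,y)=c_s\chi(x)|x-y|^{-2s}1_{D_1}(y).$$
Let $x$ range over a fixed flat torus containing $2D$, with non-negative Laplacian $\Delta_0$. Applying $1+n^{-2}\Delta_0$ to $k$ in the variable $x$ gives a kernel bounded by $C|\sigma|$. The inverse of $1+n^{-2}\Delta_0$ has Hilbert--Schmidt norm at most $Cn$. So $T$ has trace norm at most $C|\sigma|n$, and
$$|\operatorname{tr}T^*(T-T')|\le C|\sigma|(1+|\sigma|)\epsilon_0\le2Cc_0\sigma^2 .$$
For a small absolute $c_0$, this and \eqref{hs} prove \eqref{osc}.

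Outside a subset of $D$ of measure at most $|D|/10$ we have $b\in I_D$. If $D'\subset D$ has half the radius, then $\frac9{10}|D'|>\frac1{10}|D|$, so $I_{D'}$ meets $I_D$. Let $x,y\in W$ be nearby points of approximate continuity of $b$, and let $d=|x-y|$. Starting from the disk $D(x,2d)$, follow the two chains $D(x,2^{-j}d)$ and $D(y,2^{-j}d)$, $j\ge0$. Consecutive intervals meet, and their distances to $b(x)$ and $b(y)$ respectively tend to $0$. Summing \eqref{osc} gives
$$|b(x)-b(y)|\le C|x-y|\,\bigl(w^*(x)+w^*(y)\bigr),$$
where $w^*\in L^2$ is the Hardy--Littlewood maximal function of $w$. By Haj\l asz's characterization of Sobolev functions \cite{Haj}, this inequality implies $b\in W^{1,2}_{loc}(W)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{auto} we may assume (a). The remaining step is in the spirit of Vodop'yanov and Gol'dshtein \cite{VG}. Lemma \ref{point} and a change of variables give
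$$\int_{B_1}|\nabla(\phi\circ\psi)|^2\le K(\epsilon)\int_{B_2}|\nabla\phi|^2,\qquad\phi\in C_c^\infty(B_2).$$
Using logarithmic cutoffs at the punctures, every $\phi\in C^\infty(X_2)$ is a bounded pointwise limit on $B_2$ of such functions, with gradients converging in $L^2$. Points are removable for bounded $W^{1,2}$ functions. Hence $\phi\circ\psi\in W^{1,2}(X_1)$ for all $\phi\in C^\infty(X_2)$; that is, $\psi\in W^{1,2}(X_1,X_2)$.

Let $\Sigma$ be a component of $X_1$. Taking $\phi$ locally constant shows that $\psi$ maps almost all of $\Sigma$ into one component $\Sigma'$ of $X_2$. Put $e=(1_\Sigma\operatorname{sign}\det D\psi)\circ\psi^{-1}$. Smooth functions are dense in $W^{1,2}(\Sigma)$, so Stokes' theorem gives
$$0=\int_\Sigma d(\phi_1\circ\psi)\wedge d(\phi_2\circ\psi)=\int_{\Sigma'}e\,d\phi_1\wedge d\phi_2$$
for all smooth $\phi_1,\phi_2$. Taking $\phi_2$ to be a coordinate near the support of $\phi_1$ shows that $e$ has zero distributional gradient. So $e$ is constant on $\Sigma'$, and $\det D\psi$ has one sign on $\Sigma$.

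After reversing the orientation of $\Sigma'$ if necessary, $|D\psi|^2\le K(\epsilon)\det D\psi$ on $\Sigma$. A $W^{1,2}$ map between closed oriented surfaces with almost everywhere positive Jacobian has a continuous representative \cite{GHP}. Thus $\psi$ is a non-constant quasi-regular map, and hence a branched covering which preserves null sets \cite{AIM}. It is injective off a null set, so its degree is one. For the same reason distinct components have distinct images, and by non-singularity every component of $X_2$ is an image. This proves the first assertion.

For the second, the lift of $\psi$ is $K(\epsilon)$-quasi-conformal on $\Omega(\Gamma_1)$. It extends to $\hat\C$ by Theorem \ref{marden}. The dilatation does not increase, because $L_{\Gamma_1}$ has area zero.
\end{proof}

The corollary on limit sets in \cite{BMT} now becomes explicit.

\begin{corollary}
In the situation of the last assertion of the Main Theorem, the Hausdorff dimensions $d_i$ of the limit sets satisfy
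$$|d_1-d_2|\le|\sigma|^{-1}\arcsin(\epsilon/2).$$
\end{corollary}

\begin{proof}
For elementary groups $d_1=d_2=0$. Otherwise, by Astala \cite{Ast}, a $K$-quasi-conformal map changes $\log\frac d{2-d}$ by at most $\log K$. This function of $d$ has derivative at least $2$.
\end{proof}

\section{Proof of Optimality}

Write $x=e^{p+i\vartheta}$, and identify a form $f$ of weight $a$ with the function $|x|^af(x)$ of $(p,\vartheta)$. By the classical formula for the Fourier transform of a homogeneous function, $S_0$ multiplies $e^{i(k\vartheta+\lambda p)}$ by
$$m_k(\lambda)=4^{i\sigma}\prod_\pm\frac{\Ga\bigl(\frac12(|k|+1+i\sigma\pm i\lambda)\bigr)}{\Ga\bigl(\frac12(|k|+1-i\sigma\pm i\lambda)\bigr)} .$$
For a cyclic loxodromic group fixing $0$ and $\infty$, the series defining $S$ converges for $\Re s>0$. Unfolding it shows that $S$ acts on the invariant exponentials by the same multiplier.

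With $\Psi=\Ga'/\Ga$ we have
$$m_k(\lambda)=4^{i\sigma}\exp\Bigl(i\int_{-\sigma}^\sigma\Re\Psi\bigl(\tfrac12(1+|k|+i\lambda+iu)\bigr)\,du\Bigr).$$
Moreover
$$\Psi(\tfrac12+w)=\int_\R\log(w+iy)\,\frac{\pi\,dy}{2\cosh^2\pi y},\qquad\Re w>0 .$$
Indeed, both sides are $\log w+o(1)$ as $w\to+\infty$. Both have derivative $\sum_{j\ge0}(w+j+\frac12)^{-2}$, the right side by residues in the lower half-plane. So there is a probability measure $\nu$ on $\R$, with exponential tails, such that for $k\ne0$
\begin{equation}\label{phase}
m_k=e^{i\Phi_k},\qquad\Phi_k(\lambda)=\sigma\int\log\bigl(k^2+(\lambda+y)^2\bigr)\,d\nu(y).
\end{equation}

Let $K=K(\epsilon)$ and $\tau=K^{1/2}-K^{-1/2}$. The linear shear with parameter $\tau$ has norm $K^{1/2}$ and dilatation $K$. Consider the twist
$$\psi(p,\vartheta)=(p,\vartheta+G(p)),\qquad\max|G'|=\tau .$$
It has $J=1$ and maximal dilatation $K$.

\begin{lemma}\label{twist}
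We have $\norm{\Srel}\le\epsilon$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G(p)=\tau p$, and $\Gamma_1,\Gamma_2$ are generated by $x\mapsto e^\ell x$ and $x\mapsto e^{\ell(1+i\tau)}x$, where $\ell>0$;
\item[(ii)] $G\in C_c^\infty(\R)$ and both groups are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=-i\,d/dp$, acting on $L^2(\R/\ell{\mathbf Z})$ or $L^2(\R)$ respectively. On the $k$th angular mode $\Srel=m_k(H)-m_k(H')$, where $H'=H-kG'$. This vanishes for $k=0$.

For $k\ne0$ we have $\norm{(H'+y)f}\le\norm{(H+y)f}+\tau\norm{kf}$, and likewise with $H$ and $H'$ exchanged. Applying the shear to the vector $(\norm{kf},\norm{(H+y)f})$, and then exchanging $H$ and $H'$, gives
$$K^{-1}\bigl(k^2+(H+y)^2\bigr)\le k^2+(H'+y)^2\le K\bigl(k^2+(H+y)^2\bigr)$$
as quadratic forms. The logarithm is operator monotone. By \eqref{phase}, $\Phi_k(H')-\Phi_k(H)$ is therefore bounded, with norm at most $\beta=|\sigma|\log K<\pi$.

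For a unit vector $f$, the path $e^{it\Phi_k(H')}e^{-it\Phi_k(H)}f$, $0\le t\le1$, lies on the unit sphere and has length at most $\beta$. Its endpoints are thus at distance at most $2\sin(\beta/2)=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Take case (i) with $\tau\ell\le\pi$. Lemma \ref{twist} and the Main Theorem give $\norm{\Srel}=\epsilon$.

Let $h$ be any quasi-conformal map conjugating $\Gamma_1$ to $\Gamma_2$. Composing with $1/x$ if necessary, we may assume that it fixes $0$ and $\infty$. Its logarithmic lift $\tilde h$ carries the periods $2\pi i$ and $\ell$ to $2\pi i$ and $\ell(1+i\tau)+2\pi ij$, for some integer $j$. As $n\to\infty$, the maps $\tilde h(n\,\cdot)/n$ converge to the shear with parameter $\tau+2\pi j/\ell$. This parameter has modulus at least $\tau$, so $h$ has dilatation at least $K$. The same argument applies to arbitrarily large $\tau$, while $\norm{\Srel}\le2$ always holds.

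(2) Let $W$ be a chart centered at $0$. Suppose $\psi$ preserves a small disk $D$ about $0$ and is the identity elsewhere. Put $R=S-1_WS_01_W$. By Theorem \ref{scat}, $\norm{R1_D}+\norm{1_DR}=O(|D|^{1/2})$, and $\psi^*$ fixes $1_{B\setminus D}R1_{B\setminus D}$. Hence
\begin{equation}\label{transplant}
\norm{\Srel}\le\norm{S_0-\psi^*S_0}+O(|D|^{1/2}).
\end{equation}
Apply this to the twist in case (ii), translating $G$ so that $D$ shrinks. The Main Theorem gives the matching lower bound $\norm{\Srel}\ge\epsilon$.

(3) Let $\psi$ rotate $D$ by $2\pi/3$ and fix its complement. The rotation $\varrho$ of the whole plane commutes with $S_0$ and $1_D$, and $\norm{I-\varrho}=\sqrt3$. Therefore
$$S_0-\psi^*S_0=(I-\varrho)1_DS_01_{\C\setminus D}+1_{\C\setminus D}S_01_D(I-\varrho^{-1}).$$
The two off-diagonal blocks of $S_0$ have norm at most $1$. By M\"obius invariance we may also estimate them with $D$ replaced by a half-plane. Young's inequality in the tangential variable reduces the kernel to $|\sigma|/(u+u')$ on $L^2(\R_+)$, which has norm $\pi|\sigma|$ by Hilbert's inequality. Now use \eqref{transplant}.
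\end{proof}

\section{Proof of the Converse}

We first prove Theorem \ref{converse} for the trivial group, and then show that the smooth part of the scattering kernel is Lipschitz in the group. Constants may now depend on $s$.

For $m$ smooth and homogeneous of degree zero on $\R^4\setminus\{0\}$, put
$$\Pi_m(a,f)(x)=(2\pi)^{-4}\iint e^{ix\cdot(\zeta+\eta)}m(\zeta,\eta)\hat a(\zeta)\hat f(\eta)\,d\zeta\,d\eta .$$
The Coifman--Meyer theorem \cite[Chapter 13]{MC} states that $\norm{\Pi_m(a,f)}_2\le C_m\norm a_\infty\norm f_2$. If $m(0,\eta)=0$ for all $\eta\ne0$, then $\norm a_\infty$ may be replaced by $\norm a_{BMO}$.

\begin{lemma}\label{inf}
Let $v$ be a smooth compactly supported vector field on $\C$, and let $\LL_a=v\cdot\nabla+\frac a2\operatorname{div}v$. Then $\norm{\LL_sS_0-S_0\LL_{2-s}}\le C\norm{\bar\partial v}_\infty$.
\end{lemma}

\begin{proof}
Put $a_{jk}=\partial_kv_j$. The symmetric trace-free part $(a^0_{jk})$ of this matrix is bounded by $C|\bar\partial v|$. Since $\partial v$ is the Beurling transform of $\bar\partial v$, also $\norm{a_{jk}}_{BMO}\le C\norm{\bar\partial v}_\infty$.

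As a bilinear operator in $(v,f)$, the expression $(\LL_sS_0-S_0\LL_{2-s})f$ has Fourier integrand $i\hat v(\zeta)\cdot M(\zeta,\eta)\hat f(\eta)$, where
$$M=\bigl(\eta+\tfrac s2\zeta\bigr)|\eta|^{2i\sigma}-\bigl(\eta+\tfrac{2-s}2\zeta\bigr)|\zeta+\eta|^{2i\sigma}.$$
Let $\theta$ be smooth and homogeneous of degree zero, equal to $1$ for $|\zeta|\le|\eta|/4$ and to $0$ for $|\zeta|\ge|\eta|/2$.

In the part with $(1-\theta)M$, substitute $i\hat v_j=\sum_k\zeta_k|\zeta|^{-2}\hat a_{jk}$. We obtain a sum of terms $\Pi_m(a_{jk},S_0f)$ and $S_0\Pi_m(a_{jk},f)$ in which $m$ vanishes near $\zeta=0$. The BMO estimate applies to these.

For $|\zeta|<|\eta|$, the function $|\eta|^{-2i\sigma}M$ is smooth, homogeneous of degree one, and zero at $\zeta=0$. By Taylor's formula its components are $\sum_k\zeta_kM_{jk}$, with $M_{jk}$ smooth and homogeneous of degree zero, and
$$M_{jk}(0,\eta)=q_{jk}(\eta):=i\sigma\bigl(\delta_{jk}-2\eta_j\eta_k/|\eta|^2\bigr).$$
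The matrix $q$ is symmetric and trace-free. So the part with $\theta M$ equals
$$\sum_{j,k}\Pi_{\theta(M_{jk}-q_{jk})}(a_{jk},S_0f)+\sum_{j,k}\Pi_{\theta q_{jk}}(a^0_{jk},S_0f).$$
The BMO estimate applies to the first sum and the $L^\infty$ estimate to the second.
\end{proof}

\begin{theorem}\label{plane}
Every $K$-quasi-conformal map $\psi$ of $\hat\C$ satisfies $\norm{S_0-\psi^*S_0}\le C\log K$.
\end{theorem}

\begin{proof}
Let $\mu$ be the Beltrami coefficient and $\kappa=\norm\mu_\infty$. By M\"obius invariance, $\psi^*S_0$ depends only on $\mu$.

Suppose first that $\mu\in C_c^\infty(\C)$. Let $\psi_t(x)=x+O(1/x)$ have coefficient $t\mu$, $0\le t\le1$. These maps form a smooth family of diffeomorphisms \cite{AB,AIM}. The field $v_t=\dot\psi_t\circ\psi_t^{-1}$ is $O(1/x)$ and satisfies $\norm{\bar\partial v_t}_\infty\le\kappa/(1-t^2\kappa^2)$.

For $f,g\in C_c^\infty(\C)$ put $f_t=(U_{2-s}^{\psi_t})^{-1}f$ and $g_t=(U_s^{\psi_t})^{-1}g$. With $v=v_t$ we have $\dot f_t=-\LL_{2-s}f_t$ and $\dot g_t=-\LL_sg_t$. Since $\LL_s$ is skew-symmetric,
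$$\frac d{dt}\pair{(\psi_t^*S_0)f,g}=\frac d{dt}\pair{S_0f_t,g_t}=\pair{(\LL_sS_0-S_0\LL_{2-s})f_t,g_t}.$$
The right side depends only on $v_t$ near the supports of $f_t$ and $g_t$. Cutting off $v_t$ at a large radius $R$ changes $\bar\partial v_t$ by $O(R^{-2})$, so Lemma \ref{inf} applies. Integrating in $t$ gives the bound $C\log\frac{1+\kappa}{1-\kappa}$.

In general, choose $\mu_k\in C_c^\infty(\C)$ with $|\mu_k|\le\kappa$ and $\mu_k\to\mu$ almost everywhere. By Theorem \ref{ab}(1), $U_a^{\psi^{\mu_k}}f\to U_a^{\psi^\mu}f$ in $L^2$ for $f\in C_c^\infty(\C)$. So these unitary operators converge strongly, as do their inverses, and the bound passes to the limit.
\end{proof}

Now let $\Gamma_1$ be non-trivial and convex co-compact. We may assume that $\infty\in L_{\Gamma_1}$ and $\psi=\psi^\mu$. Since $\norm{\Srel}\le2$, we may also assume that $\kappa=\norm\mu_\infty$ is small. For $\gamma\in\Gamma_1$ write $\gamma_1=\gamma$ and $\gamma_2=\psi\gamma\psi^{-1}$.

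Fix a relatively compact fundamental domain $\DD\subset\Omega(\Gamma_1)$ and a compact neighborhood $Q\subset\Omega(\Gamma_1)$ of its closure. In $Y=\Hy\cup\Omega(\Gamma_1)$ choose a compact set $L\supset Q$ with $\Gamma_1\cdot\inte L=Y$, and a compact neighborhood $L'$ of $L$. Let $A$ be the finite set of $\alpha\in\Gamma_1$ with $\alpha L'\cap L'\ne\emptyset$. Let $L''\subset Y$ be a compact neighborhood of $\bigcup_{\alpha\in A}\alpha L'$, and put
$$F=\{\gamma\in\Gamma_1:\gamma L''\cap Q\ne\emptyset\}.$$
By proper discontinuity, $F$ is unchanged when $L''$ and $Q$ are slightly enlarged. For small $\kappa$ the map $\psi$ is uniformly close to the identity on $\hat\C$. Hence $L''\subset\Hy\cup\Omega(\Gamma_2)$, $\psi\DD\subset Q$, and $\gamma_2L''\cap Q=\emptyset$ for $\gamma\notin F$. Theorem \ref{eis}(1), applied with $L''$, $Q$ and $F$, therefore defines $N_i$ and $r_i$ for both groups.

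\begin{lemma}\label{reg}
For small $\kappa$ we have $|r_2-r_1|\le C\kappa$ on $Q\times Q$.
\end{lemma}

\begin{proof}
Fix $y\in Q$. Put $u=N_2(\cdot,y)-N_1(\cdot,y)$ and $m=\sup_L|u|/t$. It suffices to show that $m\le C\kappa$, uniformly in $y$ and $\mu$.

First, $u$ is almost invariant. For $\alpha\in A$ and $z\in L'$, the invariance of the Eisenstein series gives
$$N_i(\alpha_iz,y)-N_i(z,y)=\sum_{\gamma\in F\setminus F\alpha}P(\gamma_iz,y)-\sum_{\gamma\in F\alpha\setminus F}P(\gamma_iz,y).$$
Both $F$ and $F\alpha$ contain every $\gamma$ with $\gamma L'\cap Q\ne\emptyset$. So for each $\gamma$ on the right, $t^{-s}P(gz,y)$ is smooth in $(g,z,y)$ for M\"obius maps $g$ near $\gamma$. Likewise $t^{-s}N_1(gz,y)$ is smooth for $g$ near $\alpha$. The finitely many group elements involved move by $O(\kappa)$. Subtracting the identities for $i=1,2$ gives
\begin{equation}\label{almost}
|u(\alpha_2z)-u(z)|\le C\kappa t,\qquad z\in L',\ \alpha\in A .
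\end{equation}
For small $\kappa$, every $z\in L'$ has $\alpha_2z\in L$ for some $\alpha\in A$. Hence
\begin{equation}\label{larger}
m':=\sup_{L'}|u|/t\le C(m+\kappa).
\end{equation}

Second, on compact subsets of $\inte L'$ each derivative of $t^{-s}u$ is bounded by a constant times $m'$. To see this, let $\chi$ be a cutoff supported in $\inte L'$, smooth up to $t=0$, and equal to $1$ near the given subset. The Green's function of $\Delta-s(2-s)$ on $\Hy$ is $\mathcal G=e^{-(s-1)d}/(4\pi\sinh d)$, where $d$ is the hyperbolic distance. Off the diagonal it is $(tt')^s$ times a function smooth up to the boundary. Since $u$ is outgoing, the boundary term in Green's identity at height $t'$ is $O(t')$. Therefore
$$(\chi u)(z)=\int\mathcal G(z,z')\,([\Delta,\chi]u)(z')\,\frac{dx'\,dt'}{t'^3}.$$
Interior estimates on hyperbolic balls of a fixed radius give $|[\Delta,\chi]u|\le Cm't^2$. So we may divide by $t^s$ and differentiate under the integral, which gives the stated bounds.

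Suppose now that the lemma fails. Then there is a sequence of pairs $(\mu,y)$ along which $\kappa\to0$ and $\kappa/m\to0$. By \eqref{larger} and the derivative bounds, a subsequence of $t^{-s}u/m$ converges smoothly on compact subsets of $\inte L'$. The limit is $t^{-s}u_\infty$, where $u_\infty$ is outgoing and $\sup_L|u_\infty|/t=1$. By \eqref{almost}, $u_\infty(\alpha z)=u_\infty(z)$ whenever $\alpha\in\Gamma_1$ and $z,\alpha z\in\inte L'$. So $u_\infty$ extends to a non-zero $\Gamma_1$-invariant outgoing function on $Y$. This contradicts Theorem \ref{eis}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Use the fundamental domains $\DD$ and $\psi\DD$ for the two groups. Since $\gamma_2\psi=\psi\gamma$, Theorem \ref{eis}(1) gives, on $L^2(\DD)$,
$$\Srel=\sum_{\gamma\in F}1_\DD\,U_s^\gamma\,(S_0-\psi^*S_0)\,1_\DD+c_sR,$$
where $R$ has kernel
$$r_1(x,y)-J(x)^{s/2}J(y)^{s/2}\,r_2(\psi x,\psi y).$$
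By Theorem \ref{plane}, the sum has norm at most $C|F|\log K$. Lemma \ref{reg}, the smoothness of $r_1$ and Theorem \ref{ab}(2) show that $|r_2(\psi x,\psi y)-r_1(x,y)|\le C\kappa$ on $\DD\times\DD$. Together with \eqref{jac}, this bounds the Hilbert--Schmidt norm of $R$ by $C\kappa\le C\log K$.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The conclusion about groups in the Main Theorem cannot extend to all finitely generated groups, for any definition of $S$ satisfying Theorem \ref{scat}. The boundary of a Bers slice for a closed surface contains uncountably many totally degenerate groups \cite{Ber}. Any two are conjugated by a conformal map of their regular sets. The principal symbols then agree, so $\norm{\Srel}_e=0$, although the groups need not be M\"obius conjugate.

\item We have proved Theorem \ref{converse} only for convex co-compact groups, and we do not know whether its constant can be chosen independently of $\Gamma_1$. The exact threshold in case (b) of the Main Theorem also remains open.
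\end{enumerate}

\end{document}
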